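\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\nd}{\overline d}
\newcommand{\ND}{\overline\Delta}

\title{Transfer functions from finite families to single degree Tur\'an spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Pi^k_\ell$ be the set of $\ell$-degree Tur\'an densities of single $k$-graphs. Ai, Ding, Liu and Yang found three functions mapping $\Pi^k_\ell$ into itself by computing the density of their $(\ell,t)$-tree suspension in three cases, and they conjectured a formula for all cases. We settle this conjecture: the formula is valid if and only if $\ell=1$ or $t<\ell$.

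We then show that their universal transfer function $\Phi$ also accepts finite families as input. For all $1\le\ell<k$, every finite family $\F$ of $k$-graphs and every sufficiently large $q$, the number $\Phi^q(\pi_\ell(\F))$ is the $\ell$-degree Tur\'an density of a single $k$-graph. Nothing is assumed about the extremal constructions for $\F$.

Together with a result of Li, Liu and Liu, this gives a single hypergraph with transcendental Tur\'an density. We also deduce that $\Pi^k_\ell$ is dense in an interval ending at $1$ whenever $\ell\ge2$, and that for $k\ge3$ every rational number below $1$ and close enough to $1$ is the codegree Tur\'an density of a single $k$-graph. This confirms a conjecture of Gao, Pikhurko, Rong and Sun on an interval.
\end{abstract}

\section{Introduction}

Let $1\le\ell<k$. The minimum $\ell$-degree $\delta_\ell(H)$ of a $k$-uniform hypergraph, or $k$-graph, $H$ is the least number of edges through an $\ell$-set of its vertices. For a family $\F$ of $k$-graphs, let $\mathrm{ex}_\ell(n,\F)$ be the maximum of $\delta_\ell(H)$ over $\F$-free $k$-graphs on $n$ vertices. The limit
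\[
\pi_\ell(\F)=\lim_{n\to\infty}\frac{\mathrm{ex}_\ell(n,\F)}{\binom{n-\ell}{k-\ell}}
\]
exists~\cite{LM} and is the \emph{$\ell$-degree Tur\'an density} of $\F$. It is the ordinary Tur\'an density for $\ell=1$ and the codegree Tur\'an density for $\ell=k-1$. All forbidden families in this paper are non-empty, and all forbidden $k$-graphs have an edge. We study the spectra
\[
\Pi^k_\ell=\{\pi_\ell(F):F\text{ is a $k$-graph}\}
\quad\text{and}\quad
\Pi^k_{\ell,\mathrm{fin}}=\{\pi_\ell(\F):\F\text{ is finite}\}.
\]

Much is known about finite families when $k\ge3$. Their ordinary densities can be irrational~\cite{BT,Pik} and can have arbitrarily large algebraic degree~\cite{LP}. Li, Liu and Liu~\cite{LLL} constructed finite families of hypergraphs with transcendental density. For $\ell\ge2$ the set $\Pi^k_{\ell,\mathrm{fin}}$ is dense in $[0,1)$~\cite{LM,MZ}. Gao, Pikhurko, Rong and Sun~\cite{GPRS} showed that $\Pi^k_{k-1,\mathrm{fin}}$ contains every rational number in $[0,1)$, and conjectured the same for $\Pi^k_{k-1}$.

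Results on the single spectrum have needed separate constructions. Conlon and Sch\"ulke~\cite{CS} proved that $\Pi^k_1$ has infinitely many accumulation points, and Chen and Liu~\cite{CL} determined its closure for large $k$. Ai, Ding, Liu and Yang~\cite{ADLY} obtained infinitely many accumulation points for every $\ell$, and unbounded algebraic degree for $\ell=1$ and $k/2\le\ell\le k-2$. Xiao and Yang~\cite{XY} then showed, for every $\ell$, that each real number field is generated by an element of $\Pi^k_\ell$. Li and Liu~\cite{LL} encoded the halting problem in the Tur\'an density of a single $3$-graph.

In this paper we strengthen the transfer theorem of~\cite{ADLY} in two directions. We find the exact range in which its proposed generalization holds, and we extend it to a transfer from $\Pi^k_{\ell,\mathrm{fin}}$ to $\Pi^k_\ell$.

\subsection{Transfer functions from tree suspensions}

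We write $s=k-\ell$ throughout. Following~\cite{ADLY}, we call $f$ a \emph{transfer function} of $\Pi^k_\ell$ if $f(\Pi^k_\ell)\subseteq\Pi^k_\ell$. Let $Q_{m,i}(x)$ be the probability that a binomial variable with parameters $m$ and $x$ is at least $i$. For $0\le t<s$ and $\beta\in[0,1)$, let $\gamma\in(0,1)$ be the unique solution of
\[
Q_{s,t+1}(\gamma)=Q_{s,t+1-\ell}(\gamma)-(1-\beta)\gamma^s,
\qquad\text{and put}\qquad
\Theta_{\ell,t}(\beta)=Q_{s,t+1}(\gamma).
\]
Ai, Ding, Liu and Yang associated with each $k$-graph $F$ its \emph{tree suspension} $\T_{\ell,t}(F)$, recalled in Definition~\ref{def:susp}. They conjectured~\cite[Conjecture~4.1]{ADLY} that
\begin{equation}\label{eq:conj}
\pi_\ell(\T_{\ell,t}(F))=\Theta_{\ell,t}(\pi_\ell(F))
\end{equation}
always holds. The three transfer functions in their main theorem come from the cases they proved: $t=0$; $t=s-1$ with $\ell\ge k/2$; and $t=s-1$ with $\ell=1$. Our first result decides every case.

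\begin{theorem}\label{thm:susp}
Let $1\le\ell<k$ and $0\le t<s$. Then \eqref{eq:conj} holds for all $k$-graphs $F$ if and only if $\ell=1$ or $t<\ell$. In particular, $\Theta_{\ell,t}$ is a transfer function of $\Pi^k_\ell$ whenever $\ell=1$ or $t<\ell$.
\end{theorem}

This gives $k-1$ transfer functions for the ordinary spectrum and $\min\{\ell,k-\ell\}$ for $\ell\ge2$. The conjecture first fails at $(k,\ell,t)=(5,2,2)$.

\subsection{Transfer from finite families}

Put $u_\ell(x)=(1-x)^{-1/s}$. The function $\Phi=\Theta_{\ell,0}$ increases $u_\ell$ by one, so its iterates are
\[
\Phi^q(x)=1-(q+u_\ell(x))^{-s}.
\]
This is the density obtained by joining $q$ independent classes to a construction of density $x$. Our second result says that the orbit of every finite-family density eventually enters the single spectrum.

\begin{theorem}\label{thm:family}
For all $1\le\ell<k$ there is a constant $C$ with the following property. Let $\F$ be a finite family of $k$-graphs, let $m$ be the least order of a member of $\F$, and let $u^*=\max_{F\in\F}u_\ell(\pi_\ell(F))$. Then
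\[
\Phi^q(\pi_\ell(\F))\in\Pi^k_\ell
\qquad\text{for every integer }q\ge C(m^{k+1}+u^*).
\]
In particular, $u_\ell(\Pi^k_{\ell,\mathrm{fin}})+\Z=u_\ell(\Pi^k_\ell)+\Z$.
\end{theorem}

The closest earlier work is that of Xiao and Yang~\cite{XY}. They pass from the finite families they construct to single hypergraphs by joining independent classes and forbidding a categorical product. Our proof has the same outline, and products are also used for this purpose in~\cite{LL}. The conversion theorem for ordinary densities in~\cite[Section~3.2]{XY} assumes that the extremal constructions have bounded chromatic number, and that their structure can be passed from a product to one of its factors. Theorem~\ref{thm:family} needs no such assumption.

\subsection{Arithmetic and accumulation points}

Since $\Phi^q(x)$ is algebraic exactly when $x$ is, Theorem~\ref{thm:family} has the following immediate consequence.

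\begin{corollary}\label{cor:trans}
If $\Pi^k_{\ell,\mathrm{fin}}$ contains a transcendental number, then so does $\Pi^k_\ell$. Hence, by the result of Li, Liu and Liu quoted above, some single hypergraph has transcendental Tur\'an density.
\end{corollary}

The bound on $q$ in Theorem~\ref{thm:family} involves neither the number of members of $\F$ nor their largest order. One value of $q$ can therefore serve infinitely many families, which leads to our last result.

\begin{theorem}\label{thm:rational}
For all $2\le\ell<k$ there is $c<1$ such that every point of $[c,1]$ is an accumulation point of $\Pi^k_\ell$. If $\ell=k-1$, then $\Pi^k_\ell$ moreover contains every rational number in $[c,1)$.
\end{theorem}

\subsection{Proof sketch}

For the upper bounds in Theorem~\ref{thm:susp}, we reveal a random extension of an $\ell$-set one vertex at a time. If no choice tree can be attached to the $\ell$-set, then the extension is a non-edge with probability at least a binomial tail. For the counterexamples, we arrange that every copy of $F$ meets most classes of a fine partition. A very sparse collection of $\ell$-sets is then enough to block the roots of the suspension, and this is cheaper than the two-part construction of~\cite{ADLY}.

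For Theorem~\ref{thm:family}, we forbid a product of dense $k$-graphs. We must show that it still contains a member of $\F$ after $q$ independent sets are deleted. Each factor has room for some member, but different factors may offer different members. We prove that a positive fraction of the independent sets are governed by the same coordinate. In the other coordinates these sets can be avoided at a reduced cost, which leaves room there for \emph{every} member of $\F$.

\subsection{Notation}

Unless stated otherwise, $\mu$ is the uniform probability measure on the finite set under discussion. For $S\subseteq V(H)$ with $|S|\le k$, let $\nd(S)$ be the probability that $S$ and $k-|S|$ independent random vertices do not form an edge. An outcome with a repeated vertex counts as a non-edge. Let $\ND(H)$ be the maximum of $\nd(S)$ over $\ell$-sets, so that $\ND(H)=1-s!\,\delta_\ell(H)/|V(H)|^s$. We write $F\to H$ if there is a homomorphism from $F$ to $H$, that is, a vertex map sending each edge onto an edge.

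\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=\rm(\roman*)]
\item Let $\pi_\ell(\F)=\beta$ and $\rho,\varepsilon>0$. If $H$ is sufficiently large and $\ND(H)\le(1-\beta)\rho^s-\varepsilon$, then every $U\subseteq V(H)$ with $\mu(U)\ge\rho$ contains a member of $\F$.
\item Suppose that, for each $\varepsilon>0$, all sufficiently large $H$ with $\ND(H)\le\nu-\varepsilon$ satisfy $P\to H$. Then $\pi_\ell(P)\le1-\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $\ND(H[U])\le\ND(H)/\mu(U)^s$. In (ii), the finite family of homomorphic images of $P$ has density at most $1-\nu$. Replacing each member of a finite family by a blow-up does not change $\pi_\ell$~\cite[Proposition~1.6]{LM}, and a large blow-up of each image contains $P$.
\end{proof}

\section{Tree suspensions: Proof of Theorem~\ref{thm:susp}}

In this section we put $r=s-t$ and $j=k-t=r+\ell$. Given $\beta$, let $b=1-\gamma$ and $\nu=1-\Theta_{\ell,t}(\beta)$. The definition of $\gamma$ becomes
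\begin{equation}\label{eq:nu}
\nu=Q_{s,r}(b)=(1-\beta)\gamma^s+Q_{s,j}(b),
\end{equation}
and dividing by $\gamma^s$ gives
\begin{equation}\label{eq:odds}
\sum_{i=r}^{j-1}\binom si\Bigl(\frac b{1-b}\Bigr)^i=1-\beta.
\end{equation}

\subsection{Embedding choice trees}

\begin{defn}[\cite{ADLY}]\label{def:susp}
A \emph{choice tree} of depth $1$ is a copy of $F$, and its \emph{branches} are its single vertices. A choice tree of depth $i>1$ consists of a copy of $F$ and, for each vertex $x$ of this copy, a separate choice tree of depth $i-1$. Its branches are the sets $\{x\}\cup K$, where $K$ is a branch of the tree belonging to $x$.

The $k$-graph $\T_{\ell,t}(F)$ has $\ell$ disjoint \emph{root} copies of $F$. For each $\ell$-set $X$ with one vertex in every root, it has a separate choice tree of depth $r$. For each branch $K$ of that tree, it has a \emph{connecting edge} made of $X$, $K$ and $t$ new vertices.
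\end{defn}

We use three facts from~\cite[Lemmas~2.2, 2.4 and~2.5]{ADLY}.

\begin{lemma}\label{lem:ADLY}
\begin{enumerate}[label=\rm(\roman*)]
\item A vertex set that meets every copy of $F$ in a choice tree contains a branch.
\item Deleting an independent set from $\T_{\ell,0}(F)$ leaves a copy of $F$.
\item We have $\pi_\ell(\T_{\ell,t}(F))\ge\Theta_{\ell,t}(\pi_\ell(F))$.
\end{enumerate}
\end{lemma}

Both upper bounds rest on the next lemma.

\begin{lemma}\label{lem:scan}
Let $\mu$ be any probability measure on $V(H)$, and compute $\nd$ with respect to $\mu$. Suppose that $F\to H[U]$ whenever $\mu(U)\ge1-b$. Let $X$ be an $\ell$-set with $\nd(X)<Q_{s,r}(b)$. Then there is a homomorphism $\psi$ from the choice tree of depth $r$ to $H$ such that, for every branch $K$, the set $X\cup\psi(K)$ has $j$ elements and lies in an edge.
\end{lemma}

\begin{proof}
Call a sequence of $j$ vertices \emph{winning} if its entries are distinct and lie in an edge. Recursively, call a shorter sequence $\mathbf x$ winning if $F\to H[W]$, where $W=\{y:(\mathbf x,y)\text{ is winning}\}$. All other sequences are \emph{losing}. Order $X$ arbitrarily. If $X$ is winning, then unwinding the definition gives $\psi$.

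Suppose that $X$ is losing. For every losing $\mathbf x$ of length less than $j$, the set of $y$ with $(\mathbf x,y)$ losing has measure at least $b$. Start from $X$ and reveal independent random vertices $y_1,\dots,y_s$ in turn. While the current sequence has length less than $j$, append $y_i$ to it whenever the result is losing. Each attempt succeeds with conditional probability at least $b$. So with probability at least $Q_{s,r}(b)$ we reach a losing sequence of length $j$, and then $X\cup\{y_1,\dots,y_s\}$ is not an edge. This contradicts the bound on $\nd(X)$.
\end{proof}

Thus $\T_{\ell,t}(F)\to H$ as soon as the roots are mapped homomorphically so that each transversal goes to an $\ell$-set to which Lemma~\ref{lem:scan} applies. Indeed, the $t$ remaining vertices of a connecting edge lie in no other edge.

\subsection{The cases $t<\ell$ and $\ell=1$}

Let $\beta=\pi_\ell(F)$, let $\varepsilon>0$, and let $H$ be large with $\ND(H)\le\nu-\varepsilon$. By Lemmas~\ref{lem:basic}(ii) and~\ref{lem:ADLY}(iii), it suffices to show that $\T_{\ell,t}(F)\to H$.

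\begin{proof}[Proof of \eqref{eq:conj} for $t<\ell$]
Here $j>s$, so \eqref{eq:nu} gives $\nu=(1-\beta)\gamma^s$. By Lemma~\ref{lem:basic}(i), every set of measure at least $\gamma$ contains $F$. In particular, $H$ has $\ell$ disjoint copies of $F$, which we take as roots. Since $\ND(H)<Q_{s,r}(b)$, Lemma~\ref{lem:scan} applies to all their transversals.
\end{proof}

\begin{proof}[Proof of \eqref{eq:conj} for $\ell=1$]
Choose a probability measure $\mu$ on $V(H)$ that minimizes the probability $\nu'$ that $k$ independent samples form a non-edge. Then $\nu'<\nu$. Restrict $H$ to the support of $\mu$. By Lagrange multipliers, $\nd(\{v\})=\nu'$ for every vertex $v$. It is enough to prove that $F\to H[U]$ whenever $\mu(U)\ge\gamma$, since this supplies both the root and the hypothesis of Lemma~\ref{lem:scan}.

Suppose that this fails for $U$. All blow-ups of $H[U]$ are $F$-free, so $k$ samples conditioned to lie in $U$ form an edge with probability at most $\beta$. Take $k$ samples from $\mu$, and mark each sample lying in $U$ independently with probability $\gamma/\mu(U)$. The number $Z$ of unmarked samples is binomial with parameters $k$ and $b$. Let $N$ indicate that the samples form a non-edge. Given any one sample and its mark, $N$ has mean $\nu'$. Therefore
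\begin{equation}\label{eq:moment}
(j-kb)\nu'=\E[(j-Z)N]\ge j(1-\beta)\gamma^k+\E[(j-Z)\mathbf 1_{Z\ge j}].
\end{equation}
As $k=s+1$ and $j=r+1$, equation \eqref{eq:nu} yields
\[
(1-\beta)\gamma^k+Q_{k,j}(b)=\gamma\bigl((1-\beta)\gamma^s+Q_{s,j}(b)\bigr)+bQ_{s,r}(b)=\nu
\]
and $\E[Z\mathbf 1_{Z\ge j}]=kb\,Q_{s,r}(b)=kb\nu$. So the right side of \eqref{eq:moment} equals $(j-kb)\nu$.

Finally, \eqref{eq:odds} and $\binom sr\ge(s/r)^r$ give $b/(1-b)\le r/s$. Hence $kb\le kr/(r+s)\le r<j$. Now \eqref{eq:moment} implies $\nu'\ge\nu$, a contradiction.
\end{proof}

\subsection{Counterexamples for $2\le\ell\le t$}

Now let $2\le\ell\le t$, so that $r<j\le s$. Let $M$ be a large multiple of $\ell$, let $q$ be large in terms of $M$, and put $\beta=1-(q+1)^{-s}$. In this subsection, implicit constants depend only on $k$, and $o(\cdot)$ refers to $q\to\infty$. By \eqref{eq:odds}, we have $b=o(1)$ and $1-\beta=(1+o(1))\binom srb^r$. Set
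\[
b'=b-b^{\ell+1}\qquad\text{and}\qquad a=\frac{1-b'}{q+1}.
\]
Then $a^s=(1+o(1))\binom srb^r$, and so $b=o(a)$. The derivative of $Q_{s,r}(x)$ is $r\binom srx^{r-1}(1-x)^{s-r}$, whence $\nu-Q_{s,r}(b')=(1+o(1))r\binom srb^j$. Also, \eqref{eq:nu} gives
\[
a^s=(1-\beta)(1-b')^s\le\nu-Q_{s,j}(b)+s(1-\beta)b^{\ell+1}\le\nu-b^j+O(b^{j+1}).
\]
Consequently
\begin{equation}\label{eq:slack}
\max\{Q_{s,r}(b'),\,a^s\}\le\nu-b^j/2.
\end{equation}

We define a $k$-graph $H$ on $n$ vertices, where $n$ is large in terms of $q$ and rounding is ignored. Split the vertices into sets $I_1,\dots,I_q$ of measure $a$ and a set $W$ of measure $a+b'$. With $R=\binom M{M/\ell}+1$, split $W$ into
\begin{itemize}
\item a part $B$ of measure $b'$;
\item parts $C_m$, for $m\in\Z_M$, of measure $\ell b'/M$ each;
\item parts $A_i$ and $P_i$, for $i\in\Z_R$, of measure $(a-\ell b')/(2R)$ each.
\end{itemize}
Let the sets $B_i$, for $i\in\Z_R$, list $B$ and all unions of $M/\ell$ of the parts $C_m$. Each has measure $b'$. Put $Y=B\cup\bigcup_mC_m$. Call an $\ell$-set \emph{special} if, for some $m$, it has one vertex in each of $C_{m+1},\dots,C_{m+\ell}$.

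Cut every part of $W$ into \emph{clusters} of measure at most $b^{j+1}$, so that the total number $L$ of clusters is independent of $n$. Each cluster has one or two \emph{targets}. A cluster in $Y$ has the target $\bigcup_iP_i$. A cluster in $P_i$ has the targets $P_{i+1}$ and $A_i$. A cluster in $A_i$ has the target $B_i$. A $k$-set is an edge of $H$ unless
\begin{enumerate}[label=(N\arabic*)]
\item it lies inside one of $I_1,\dots,I_q$; or
\item it lies inside $W$, has $\ell$ vertices in some cluster, and misses a target of that cluster; or
\item it contains a special set and at least $r$ vertices of $B$.
\end{enumerate}

\begin{claim}\label{cl:degree}
We have $\ND(H)\le\nu-b^j/4$.
\end{claim}

\begin{proof}
Add $s$ random vertices to an $\ell$-set $S$. With probability $O(b^{j+1})$, one of them coincides with, or shares a cluster with, another of the $k$ vertices. Discard this event. Let $p_1$ be the remaining probability of (N1) or (N2), and let $p_2$ be that of (N3).

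We have $p_1=0$ unless $S$ lies in some $I_h$ or in a cluster. If it lies in $I_h$ or in a cluster of $A_i$, then $p_1\le a^s$. For a cluster of $P_i$,
\[
p_1\le(a+b')^s-\Bigl(\frac{a-\ell b'}{2R}\Bigr)^2(a+b')^{s-2}\le a^s,
\]
as $b'=o(a)$. For a cluster of $Y$ we have $p_1\le(1/2+o(1))^sa^s\le a^s/2$. We now distinguish three cases.

If $S$ is special, then $p_1=0$ and $p_2\le Q_{s,r}(b')$.

If $S\cap Y=\varnothing$, then $p_1\le a^s$ and $p_2=O(M(b/M)^\ell b^r)=O(b^j/M)$, because $\ell\ge2$.

Finally, suppose that $S$ meets $Y$ and is not special, so $p_1\le a^s/2$. For a given $m$, let $S$ miss exactly $g\ge1$ of $C_{m+1},\dots,C_{m+\ell}$. Then $|S\cap B|\le g$, so this $m$ contributes
\[
O\bigl((b/M)^gb^{\max\{r-g,0\}}\bigr)=O(b^r/M^g)
\]
to $p_2$. All but at most $\ell^2$ values of $m$ have $g=\ell\ge2$. Thus $p_2=O(b^r/M)\le a^s/2$.

In each case \eqref{eq:slack} gives $\nd(S)\le\nu-b^j/2+O(b^j/M+b^{j+1})$, as required.
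\end{proof}

We next define $F$. Let $E_0$ consist of $\ell L$ isolated vertices. Obtain $E_{d+1}$ from $E_d$ by adding, for every $\ell$-set $S\subseteq V(E_d)$, a collection of $\ell L$ edges, each made of $S$ and $s$ new vertices. Greedy embedding shows that $\pi_\ell(E_{R+3})=0$. Let $F$ be the result of applying $\T_{\ell,0}$ to $E_{R+3}$ a total of $q$ times. By the case $t=0$, we have $\pi_\ell(F)=\Phi^q(0)=\beta$.

\begin{claim}\label{cl:free}
The $k$-graph $H$ is $\T_{\ell,t}(F)$-free.
\end{claim}

\begin{proof}
We first show that every copy of $F$ in $H$ meets every $B_i$. By (N1) and Lemma~\ref{lem:ADLY}(ii), the copy contains a copy of $E_{R+3}$ inside $W$. Say that a cluster is \emph{occupied at stage $d$} if it contains $\ell$ vertices of $E_d$. Some cluster is occupied at stage $0$. If a cluster is occupied at stage $d$, then by (N2) each of its targets contains $\ell L$ vertices of $E_{d+1}$, and hence a cluster occupied at stage $d+1$. So some $P_i$ has an occupied cluster at stage $2$, all $P_i$ do at stage $R+1$, all $A_i$ at stage $R+2$, and all $B_i$ at stage $R+3$.

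Now suppose that $H$ contains $\T_{\ell,t}(F)$. Each root misses fewer than $M/\ell$ of the parts $C_m$. Hence there is $m$ such that the $i$th root meets $C_{m+i}$ for all $i\in[\ell]$, and so the roots have a special transversal. Since $B$ meets every copy of $F$, Lemma~\ref{lem:ADLY}(i) shows that the choice tree of this transversal has a branch inside $B$. The connecting edge of that branch is excluded by (N3), a contradiction.
\end{proof}

Claims~\ref{cl:degree} and~\ref{cl:free} give $\pi_\ell(\T_{\ell,t}(F))\ge\Theta_{\ell,t}(\beta)+b^j/4$. This completes the proof of Theorem~\ref{thm:susp}.

\section{Finite families: Proof of Theorem~\ref{thm:family}}

The \emph{product} of $k$-graphs $G_1,\dots,G_n$ has vertex set $\prod_iV(G_i)$. A $k$-set is an edge if it projects onto an edge of every factor. In particular, the product maps homomorphically to each factor. We shall have no useful bound on $n$, so all estimates must be independent of it.

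\subsection{A selection lemma}

\begin{lemma}\label{lem:select}
Let $p\ge2$, let $V_1,\dots,V_n$ be finite non-empty sets, and let $R_i\subseteq V_i^p$. For distinct $a,b\in[p]$, let $w_a>0$ and $0<\theta_{ab}\le1/2$, and put $\tau_a=\max_{b\ne a}\theta_{ab}w_a/w_b$. Assume that the following holds for all $i$ and $b$.
\begin{quote}
Given $v\in V_i$ and sets $U_a\subseteq V_i$ with $\mu(U_a)\ge\theta_{ab}$ for $a\ne b$, some tuple in $R_i$ has $b$th entry $v$ and $a$th entry in $U_a$ for all $a\ne b$.
\end{quote}
If $X_1,\dots,X_p\subseteq\prod_iV_i$ satisfy $\mu(X_a)>4p\tau_a$, then there are points $x^a\in X_a$ with $(x^1_i,\dots,x^p_i)\in R_i$ for every $i$.
\end{lemma}

\begin{proof}
We fix the coordinates of all $p$ points, one index $i$ at a time. Let $z_a$ be the density of $X_a$ among the points that agree with the coordinates of $x^a$ fixed so far. At step $i$, let $f_a(v)$ be the value that $z_a$ would take after setting $x^a_i=v$. Thus $f_a$ has mean $z_a$. Put $g_a=\max f_a-z_a$, and choose $b$ maximizing $g_b/w_b$.

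For $a\ne b$ let $U_a=\{v:f_a(v)\ge z_a-2\theta_{ab}g_a\}$. If $\mu(U_a)<\theta_{ab}$, then $g_a>0$ and the mean of $f_a$ is less than $z_a+\theta_{ab}g_a-\frac12\cdot2\theta_{ab}g_a=z_a$, which is impossible. So we may take a tuple in $R_i$ whose $b$th entry maximizes $f_b$ and whose other entries lie in the sets $U_a$.

This choice increases $z_b$ by $g_b$, which we call the gain of the step. Every other $z_a$ decreases by at most $2\theta_{ab}g_a\le2\tau_ag_b$. Since $4p\tau_a<1$, the sum $\sum_az_a$ increases by at least half the gain. The gains therefore add up to at most $2p$, and each $z_a$ loses at most $4p\tau_a$ in total. At the end $z_a>0$, which means that $x^a\in X_a$.
\end{proof}

Call a $k$-graph $G$ \emph{$q$-dense} if $|V(G)|\ge4^q$ and $\ND(G)\le q^{-s}$. Until the end of Section~\ref{sec:indep}, let $G$ be a product of $q$-dense $k$-graphs $G_1,\dots,G_n$ with vertex sets $V_1,\dots,V_n$. For $J\subseteq[n]$ put $V_J=\prod_{i\in J}V_i$. A sequence in $V_J$ is \emph{complete} if, for every $i\in J$, its $i$th coordinates are distinct and span a clique of $G_i$. The set $V_\varnothing$ is a single point, and all sequences in it are complete. Complete sequences of length $k$ in $V_J$ and $V_{[n]\setminus J}$ combine to form an edge of $G$.

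\begin{lemma}\label{lem:cross}
Let $X_1,X_2,\ldots$ be subsets of $V_J$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $p\ge k$ and $\mu(X_a)\ge10p^{k+1}/q$ for all $a\in[p]$, then $X_1\times\dots\times X_p$ contains a complete sequence.
\item Let $0<\xi\le1$, and let $q$ be large in terms of $k$ and $\xi$. If one of $X_1,\dots,X_k$ has measure at least $\xi$ and the others have measure at least $\xi/q$, then $X_1\times\dots\times X_k$ contains a complete sequence.
\item Let $q$ be large in terms of $k$. If $\mu(X_a)\ge3^{-q}$ for all $a\in[\ell]$, then there are points $x^a\in X_a$ any two of which differ in every coordinate.
\end{enumerate}
\end{lemma}

\begin{proof}
In each part we apply Lemma~\ref{lem:select}.

(a) Take $w_a=1$ and $\theta_{ab}=\theta=2p^k/q$. To check the assumption in one factor, let the $b$th vertex be $v$, and choose the others independently and uniformly from the sets $U_a$. Two vertices coincide with probability at most $\binom p2/(\theta4^q)<1/2$. For each $k$-set of indices, first expose $\ell$ of its vertices, including the $b$th if it is present. If these are distinct, then the $k$ vertices form a non-edge with conditional probability at most $(q\theta)^{-s}\le1/(2p^k)$. A union bound gives a clique.

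(b) Assume that $\mu(X_1)\ge\xi$, and put $L=5k/\xi$. For distinct $a,b\ge2$ take
\[
w_1=2L,\qquad w_a=1,\qquad
\theta_{ab}=\frac1{Lq},\qquad
\theta_{a1}=\frac2q,\qquad
\theta_{1b}=\frac{2L^{s-1}}q.
\]
Then $4k\tau_1=16kL^s/q<\xi$, and $4k\tau_a=4k/(Lq)<\xi/q$ for $a\ge2$. To check the assumption for an index $b\in[k]$, extend $v$ to an $\ell$-set using vertices of $\ell-1$ sets $U_a$ with $a\notin\{1,b\}$. The measures of the remaining $s$ sets have product at least $2q^{-s}>\ND(G_i)$. These sets therefore complete the $\ell$-set to an edge.

(c) This is trivial for $\ell=1$. Otherwise take $w_a=1$ and $\theta_{ab}=\ell4^{-q}$, and let $R_i$ consist of the $\ell$-tuples of distinct vertices.
\end{proof}

\subsection{Independent sets in products}\label{sec:indep}

For powers of complete graphs, it is known that large independent sets essentially depend on one coordinate~\cite{ADFS,GL}. We need a statement of this kind for $G$. For $S\subseteq V(G)$ and $x\in V_J$, let $S_x=\{z\in V_{[n]\setminus J}:(x,z)\in S\}$. In this subsection $\delta=1/10$, and $q$ is large in terms of $k$.

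\begin{lemma}\label{lem:dictator}
Let $S$ be an independent set in $G$ with $\mu(S)\ge\delta/q$. Then there is $i\in[n]$ such that
\begin{enumerate}[label=\rm(\roman*)]
\item at least $\ell$ vertices $y\in V_i$ satisfy $\mu(S_y)\ge\delta^2$;
\item some $I\subseteq V_i$ with $\mu(I)\le1/q$ satisfies $\mu(\{x\in S:x_i\notin I\})\le\delta/q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\sigma=\mu(S)$, $K=10k^{k+1}$ and $c=\delta/(8K)$. We always use Lemma~\ref{lem:cross}(b) with $\xi=c^2$. The \emph{mass} of a set $X\subseteq V_J$ is the measure of the set of points of $S$ that project into $X$. Let
\[
X_J=\{x\in V_J:\mu(S_x)\ge K/q\},
\]
and let $m_J$ be its mass. We have $\mu(X_J)<K/q$, since otherwise two applications of Lemma~\ref{lem:cross}(a) would give an edge in $S$. In particular $m_\varnothing=0$, while $m_{[n]}=\sigma$. Moreover,
\begin{equation}\label{eq:light}
\{x\in X_J:\mu(S_x)<c\}\text{ has mass at most }cK/q=\delta/(8q).
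\end{equation}

We claim that no $m_J$ lies in $[\sigma/4,3\sigma/4]$. Suppose that one does. By \eqref{eq:light}, the set of $x\in V_J$ with $\mu(S_x)\ge c$ has measure at least $\delta/(8q)\ge c/q$. The set of $x\notin X_J$ with $\mu(S_x)\ge c/q$ has mass at least $\sigma/4-c/q\ge\delta/(8q)$, and hence measure at least $c$. Lemma~\ref{lem:cross}(b) gives a complete sequence in $V_J$ with one point in the first set and $k-1$ points in the second. Applying it again to the $k$ corresponding sets $S_x$ gives an edge in $S$. This proves the claim.

Hence there is $i$ with $m_{[i-1]}<\sigma/4$ and $m_{[i]}>3\sigma/4$. By \eqref{eq:light}, the set
\[
Y=\{(x,y)\in V_{[i-1]}\times V_i:\ x\notin X_{[i-1]},\ \mu(S_{(x,y)})\ge c\}
\]
has mass at least $\sigma/2-\delta/(8q)\ge3\delta/(8q)$. Let $I=\{y\in V_i:\mu(S_y)\ge\delta/(2q)\}$. Its complement has mass at most $\delta/(2q)$.

Suppose that (i) fails. Then every subset of $V_i$ of measure at most $1/q$ has mass at most $\delta^2/q+\ell4^{-q}\le\delta/(8q)$. In particular $\mu(I)>1/q$. Fix distinct $y_1,\dots,y_\ell\in I$. By averaging, we can choose $y_{\ell+1},\dots,y_{k-1}\in I$ so that
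\[
D=\{y\in V_i:\{y_1,\dots,y_{k-1},y\}\notin E(G_i)\}
\]
has measure at most $q^{-s}/\mu(I)^{s-1}\le1/q$. The pairs $(x,y)\in Y$ with $y\notin D$ have mass at least $\delta/(4q)$. Their first entries lie outside $X_{[i-1]}$, and so form a set of measure at least $\delta/(4K)\ge c$. Therefore $\bigcup_{y\notin D}S_y$ has measure at least $c^2$. Lemma~\ref{lem:cross}(b), applied to this union and $S_{y_1},\dots,S_{y_{k-1}}$, gives an edge in $S$. This proves (i).

The $\ell$ vertices given by (i) belong to $I$. If $\mu(I)>1/q$, then they extend to an edge of $G_i$ inside $I$, and Lemma~\ref{lem:cross}(b) again gives an edge in $S$. This proves (ii).
\end{proof}

We now apply this to $q$ independent sets at once. Put $\kappa=\delta^{2k}/4$.

\begin{lemma}\label{lem:shared}
Let $S_1,\dots,S_q$ be independent sets in $G$ whose union has measure at least $9/10$. Then there are $i\in[n]$, a set $\Lambda\subseteq[q]$ with $|\Lambda|\ge\kappa q$, and points $z^1,\dots,z^\ell\in V_{[n]\setminus\{i\}}$ with the following properties. Any two of the points differ in every coordinate. For each $h\in\Lambda$ there are distinct $y_{h,1},\dots,y_{h,\ell}\in V_i$ with $(y_{h,a},z^a)\in S_h$ for all $a\in[\ell]$.
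\end{lemma}

\begin{proof}
Assign each $h$ with $\mu(S_h)\ge\delta/q$ to a coordinate given by Lemma~\ref{lem:dictator}, and let $I_h$ be the set from part (ii). Suppose that $\alpha_iq$ indices are assigned to $i$, so $\sum_i\alpha_i\le1$. Consider the points that avoid every $I_h$ in its coordinate. They have measure at least $\prod_i(1-\alpha_i)$. They also have measure at most $1/10+q\cdot\delta/q=1/5$. Since $1-\alpha\ge4^{-\alpha}$ on $[0,1/2]$, some $\alpha_i$ exceeds $1/2$.

For each $h$ assigned to this $i$, take $y_{h,1},\dots,y_{h,\ell}$ from Lemma~\ref{lem:dictator}(i). Choose $z^1,\dots,z^\ell$ independently at random. The set of such $h$ with $(y_{h,a},z^a)\in S_h$ for all $a$ has expected size at least $\delta^{2\ell}q/2\ge2\kappa q$. So it has size at least $\kappa q$ with probability at least $\kappa$. Hence it equals some fixed $\Lambda$ of size at least $\kappa q$ with probability at least $\kappa2^{-q}\ge3^{-q}$. Now apply Lemma~\ref{lem:cross}(c) to the sets $X_a=\bigcap_{h\in\Lambda}(S_h)_{y_{h,a}}$.
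\end{proof}

\subsection{Proof of Theorem~\ref{thm:family}}

Let $C$ be large in terms of $k$, and let $q\ge C(m^{k+1}+u^*)$. Put $u=u_\ell(\pi_\ell(\F))\ge1$ and $T=q+u$. We construct a $k$-graph $P$ with $\pi_\ell(P)=1-T^{-s}$.

Fix $n_0\ge4^q$ large in terms of $k$ and $q$. Call $H$ \emph{admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item $\ND(H)<T^{-s}$;
\item every vertex set of measure at least $u/T$ contains some member of $\F$, and every vertex set of measure at least $u^*/T$ contains every member of $\F$;
\item some set of $n_0$ vertices induces a $q$-dense $k$-graph.
\end{enumerate}
For each $\varepsilon>0$, every sufficiently large $H$ with $\ND(H)\le T^{-s}-\varepsilon$ is admissible. Indeed, (A2) follows from Lemma~\ref{lem:basic}(i). For (A3), sample $n_0$ vertices independently; they are distinct with probability tending to one. Given $\ell$ distinct samples, their value of $\nd$ within the sample has mean at most $(q+1)^{-s}+O_k(1/n_0)$. Changing another sample changes this value by $O_k(1/n_0)$. The bounded differences inequality and a union bound over $\ell$-sets now give (A3).

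We use two ways of extending an $\ell$-set greedily to an edge. They are described by two vectors $\theta=(\theta_\ell,\dots,\theta_{k-1})$ whose entries have product $T^{-s}$:
\[
\theta^{\mathrm{even}}=\Bigl(\frac1T,\dots,\frac1T\Bigr),
\qquad
\theta^{\mathrm{skew}}=\Bigl(\frac{2^{s-1}}T,\frac1{2T},\dots,\frac1{2T}\Bigr).
\]
In an admissible $H$, call a set $X$ of size $a\le k$ \emph{$\theta$-good} if $a<\ell$, or if $a\ge\ell$ and $\nd(X)<\theta_a\cdots\theta_{k-1}$. All $\ell$-sets are good by (A1), and good $k$-sets are edges. For a good set $X$ of size $a<k$, let
\[
D_\theta(X)=X\cup\{v\notin X:X\cup\{v\}\text{ is not $\theta$-good}\}.
\]
Then
\begin{equation}\label{eq:cost}
\mu(D_\theta(X))\le\theta_a\ \text{ if }a\ge\ell,
\qquad
\mu(D_\theta(X))\le1/T\ \text{ if }a<\ell.
\end{equation}
The first bound is Markov's inequality. For the second, note that $D_\theta(X)=X$ and $\ell/|V(H)|\le\ND(H)$.

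For each admissible $H$ we fix sets $W_0\subseteq\dots\subseteq W_{kq}$, starting with a set $W_0$ given by (A3). To obtain $W_{d+1}$, consider every $F\in\F$ and every list of $q$ pairs $(X,\theta)$, where $\theta$ is one of the two vectors and $X\subseteq W_d$ is $\theta$-good of size less than $k$. If $H$ has a copy of $F$ avoiding all $q$ sets $D_\theta(X)$, add the vertices of one such copy.

The order of $H^+=H[W_{kq}]$ is bounded in terms of $k$, $q$ and $\F$. We can therefore choose finitely many admissible $H_1,\dots,H_n$ such that every $H^+$ is isomorphic to some $H_i^+$. Let
\[
P=H_1^+\times\dots\times H_n^+.
\]
Then $P\to H$ for every admissible $H$, so $\pi_\ell(P)\le1-T^{-s}$ by Lemma~\ref{lem:basic}(ii). The lower bound comes from the following robustness property.

\begin{claim}\label{cl:robust}
Deleting $q$ independent sets from $P$ leaves a copy of a member of $\F$.
\end{claim}

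\begin{proof}
Suppose that independent sets $S_1,\dots,S_q$ together meet every copy of every member. Let $G\subseteq P$ be the product of the $q$-dense $k$-graphs induced by the sets $W_0$ of $H_1,\dots,H_n$. The uncovered vertices of $G$ contain no clique of order $m$. By Lemma~\ref{lem:cross}(a), their measure in $G$ is less than $10m^{k+1}/q\le1/10$. Take $i$, $\Lambda$, $z^a$ and $y_{h,a}$ from Lemma~\ref{lem:shared}.

We grow sets $X_h\subseteq S_h$. Initially $X_h=\{(y_{h,a},z^a):a\in[\ell]\}$ for $h\in\Lambda$, and $X_h=\varnothing$ otherwise. For an index $h$ and a coordinate $g$, we use $\theta^{\mathrm{skew}}$ if $h\in\Lambda$ and $g\ne i$, and $\theta^{\mathrm{even}}$ otherwise. We maintain that after $d$ rounds, each $X_h$ projects injectively onto a good subset of $W_d$ in every $H_g$. This holds for $d=0$. It implies that $|X_h|<k$, since $S_h$ is independent.

Suppose that $d<kq$ rounds have been completed. In $H_g$, let $U_g$ be the set of vertices outside the $q$ sets $D_\theta$ belonging to these projections. By \eqref{eq:cost}, we have $\mu(U_i)\ge1-q/T=u/T$. So $U_i$ contains some $F\in\F$.

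Now let $g\ne i$. The indices outside $\Lambda$ exclude measure at most $1/T$ each. The indices $h\in\Lambda$ with $|X_h|>\ell$ exclude at most $1/(2T)$ each. All other $h\in\Lambda$ have the same projection $\{z^1_g,\dots,z^\ell_g\}$, and so together they exclude at most $2^{s-1}/T$. Hence
\[
\mu(U_g)\ge\frac{u+|\Lambda|/2-2^{s-1}}T\ge\frac{u^*}T,
\]
and $U_g$ contains the same $k$-graph $F$.

By construction, in every coordinate $g$ we may take the copy of $F$ inside $U_g\cap W_{d+1}$. These embeddings are the coordinates of an embedding of $F$ into $P$. Some vertex of its image lies in some $S_h$, and we add that vertex to $X_h$. The definition of the sets $U_g$ shows that the vertex is new to $X_h$ and that our condition is maintained. After $kq$ rounds we have $\sum_h|X_h|\ge kq$, a contradiction.
\end{proof}

Finally, split a large vertex set into $q$ independent parts of measure $1/T$ and one part of measure $u/T$ carrying an extremal $\F$-free $k$-graph. Add all $k$-sets that do not lie within a part. The resulting $k$-graph has $\ND\le T^{-s}+o(1)$, and it is $P$-free by Claim~\ref{cl:robust}. Thus $\pi_\ell(P)=1-T^{-s}=\Phi^q(\pi_\ell(\F))$.\qed

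\section{Circular colourings: Proof of Theorem~\ref{thm:rational}}

Let $2\le\ell<k$. We need finite families of prescribed density for which the parameters $m$ and $u^*$ of Theorem~\ref{thm:family} stay bounded. We use a cyclic construction in the spirit of Mubayi and Zhao~\cite{MZ}; see also~\cite{GPRS,GPRS2}.

\begin{lemma}\label{lem:circle}
There is $\rho=\rho(k,\ell)<1$ with the following property. Let $\alpha>0$ be rational with $\alpha^s<1-2^{-s}$, and let $\eta>0$. Then some finite family $\F$ contains the complete $k$-graph on $2k^2$ vertices, satisfies $\pi_\ell(F)\le\rho$ for all $F\in\F$, and has
\[
\alpha^s-\eta\le\pi_\ell(\F)\le\alpha^s.
\]
If $s=1$, we can have $\pi_\ell(\F)=\alpha$.
\end{lemma}

\begin{proof}
Write $\alpha=p/d$ with $d$ large, and let $A_c=\{c+1,\dots,c+p\}\subseteq\Z_d$. A \emph{circular colouring} of a $k$-graph assigns colours in $\Z_d$ to its vertices subject to the following rule: whenever $\ell$ vertices of an edge have colour $c$, its other $s$ vertices have colours in $A_c$.

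Put $h=s2^{s+1}$, so that $h\ge2/(1-\alpha)$. An \emph{extension step} chooses at most $h$ sets $S$ of $\ell$ existing vertices, adds a new vertex $v$, and adds for each $S$ an edge made of $S$, $v$ and $s-1$ further new vertices. A $k$-graph is \emph{sparse} if it is built from an edgeless one by extension steps. Let $\F$ consist of the complete $k$-graph on $2k^2$ vertices and all sparse $k$-graphs on at most $n_1$ vertices with no circular colouring. Here $n_1$ is large in terms of $k$ and $d$.

\emph{Densities of the members.} For an $\ell$-set $S$ in an $n$-vertex $k$-graph $H$, let $N(S)$ be the set of $v\notin S$ such that $S\cup\{v\}$ lies in at least $n^{s-3/2}$ edges. For such $v$ and large $n$, one of these edges avoids any given bounded set of other vertices. The degree of $S$ is at most $\binom{|N(S)|}s+n^{s-1/2}$. Hence, for fixed $x,\varepsilon>0$,
\begin{equation}\label{eq:nbhd}
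\ND(H)\le1-x^s-\varepsilon
\quad\Longrightarrow\quad
|N(S)|\ge xn+\Omega(n)\text{ for all }S.
\end{equation}
For $x=1-1/h$, any $h$ of these sets have $\Omega(n)$ common vertices, so sparse $k$-graphs embed greedily. Their densities are thus at most $(1-1/h)^s$. The density of the complete member is a constant less than one, and this gives $\rho$.

\emph{Lower bound.} Take $d$ equal classes indexed by $\Z_d$, each with a left half and a right half. Include every $k$-set that obeys the circular rule, except those that meet $k$ different classes and lie entirely on one side. A clique of order at least $k$ has at most $\ell$ vertices per class and meets at most $2k-2$ classes. So this $k$-graph is $\F$-free.

Add $s$ random vertices to an $\ell$-set $S$. With probability at least $1-k^2/d$, none of them shares a class with another of the $k$ vertices. We therefore get an edge with probability at least $\alpha^s-k^2/d$ if $S$ lies in one class, and at least $1-2^{-s}-k^2/d\ge\alpha^s$ otherwise. When $s=1$, the first probability is $\alpha$. This proves the lower bounds.

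\emph{Upper bound.} Let $H$ be large with $\ND(H)\le1-\alpha^s-\varepsilon$. We build sparse subgraphs $E_0\subseteq\dots\subseteq E_d$ of $H$, starting with $\ell d$ isolated vertices. To obtain $E_{i+1}$, consider each collection of at most $h$ sets $S\subseteq V(E_i)$ of size $\ell$ with $|\bigcap N(S)|\ge\sqrt n$, and perform $\ell d$ extension steps on it. The order of $E_d$ is bounded in terms of $k$ and $d$, and we take $n_1$ to be at least this bound. It remains to show that $E_d$ has no circular colouring.

Suppose that it has one. Let $C_i$ be the set of colours used at least $\ell$ times on $E_i$. Since $C_0\ne\varnothing$, there is $i<d$ with $C_i=C_{i+1}=:C$. For each $c\in C$ choose an $\ell$-set $S_c\subseteq V(E_i)$ of colour $c$. The \emph{type} of $v\in V(H)$ is $\{c\in C:v\in N(S_c)\}$. Call $v$ \emph{typical} if at least $\sqrt n$ vertices have its type. All but $2^d\sqrt n$ vertices are typical.

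We claim that for typical $v$, some $g(v)\in C$ lies in $A_c$ for every $c$ in the type of $v$. Otherwise the complements of these arcs cover $C$, and we take a minimal subcover. Among three arcs through one point, one lies in the union of the other two. So no point of $\Z_d$ is covered three times, and the subcover has at most $2d/(d-p)\le h$ members. As $v$ is typical, $\ell d$ extension steps were performed on the corresponding sets $S_c$. Among their $\ell d$ central vertices, some colour occurs $\ell$ times. This colour lies in $C_{i+1}=C$ and in all the corresponding arcs $A_c$, a contradiction.

Define $g(v)\in C$ arbitrarily for the other vertices, and let $w$ be the distribution of $g(v)$ for uniform $v$. By \eqref{eq:nbhd}, we have $w(A_c)>p/d$ for every $c\in C$. Extend $w$ periodically to $\Z$. Take $x_0$ in its support, and let $x_{a+1}$ be the largest point of the support in $(x_a,x_a+p]$. Each interval $(x_a,x_{a+1}]$ has weight more than $p/d$, so $(x_0,x_d]$ has weight more than $p$. But it lies in $(x_0,x_0+pd]$, which has weight exactly $p$. This contradiction completes the proof.
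\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
The families in Lemma~\ref{lem:circle} have $m\le2k^2$ and $u^*\le u_\ell(\rho)$. Hence there is an integer $q_0=q_0(k,\ell)$ such that Theorem~\ref{thm:family} applies to all of them for every $q\ge q_0$. Their values $u=u_\ell(\pi_\ell(\F))$ are dense in $[1,2]$. The resulting elements $1-(q+u)^{-s}$ of $\Pi^k_\ell$ are therefore dense in $[c,1]$, where $c=1-(q_0+1)^{-s}$.

If $s=1$, then $u$ takes every rational value in $(1,2)$. This gives every rational $x\in[c,1)$ for which $1/(1-x)$ is not an integer. The remaining values have the form $\Phi^q(0)$, and they lie in $\Pi^k_\ell$ by Theorem~\ref{thm:susp}, applied repeatedly to a single edge.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:family} shows that the single and finite-family spectra agree up to integer translation in the coordinate $u_\ell$. It does not show that they are equal, because the translation depends on the family. An intermediate step would be the following.

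\begin{problem}
Is there an integer $q=q(k,\ell)$ such that $\Phi^q(\Pi^k_{\ell,\mathrm{fin}})\subseteq\Pi^k_\ell$?
\end{problem}

Our analysis of products needs factors of density close to one. For this reason Theorem~\ref{thm:rational} leaves the conjecture of Gao, Pikhurko, Rong and Sun open below $c$.

Finally, let $2\le\ell\le t$ and $\beta=\pi_\ell(F)$. The argument used for $t<\ell$ still gives $\pi_\ell(\T_{\ell,t}(F))\le1-Q_{s,s-t}(x)$, where $x\in(0,1)$ solves $Q_{s,s-t}(x)=(1-\beta)(1-x)^s$. Our counterexamples show that tree suspensions do not realize $\Theta_{\ell,t}$ in this range, but another operation might.

\begin{problem}
Is $\Theta_{\ell,t}$ a transfer function of $\Pi^k_\ell$ when $2\le\ell\le t<k-\ell$?
\end{problem}

\end{document}
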